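\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\eps}{\varepsilon}

\title{Optimal bounds for one-block decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a multilinear polynomial of degree at most $k$, and let $\breve f(y,z)=\sum_i y_i\,\partial_i f(z)$ be its one-block decoupled version. O'Donnell and Zhao proved the tail comparison
\[
\Pr\bigl[|\breve f(\by,\bz)|>C_kt\bigr]\le D_k\Pr\bigl[|f(\bx)|>t\bigr]
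\]
for uniform $\pm1$ inputs with $C_k=O(k^2)$ and $D_k=k^{O(k)}$. We determine the optimal order of both constants: $C_k=\Theta(k^2)$ and $D_k=\Theta(k^2/\log k)$. These values are attained simultaneously, and neither can be lowered by raising the other. The upper bound extends to Banach space coefficients and to all symmetric distributions. For real homogeneous polynomials the optimal constants are $C_k=\Theta(k\log k)$ and $D_k=\Theta(k^2/\log k)$. For Gaussian inputs we obtain $C_k=2k$ and $D_k=2$.

The main step is a sharp weak-type Markov inequality on the Boolean cube.
\end{abstract}

\section{Introduction}

A decoupling inequality compares a polynomial of independent random variables with a version in which some variables are replaced by independent copies. The decoupled polynomial is easier to analyze, and the price is a pair of constants depending on the degree $k$. In the classical theory~\cite{dlPG99} these constants are typically exponential in $k$ or worse.

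O'Donnell and Zhao~\cite{OZ16} introduced \emph{one-block decoupling}, which replaces just one variable in each monomial, in order to get polynomial constants. For Gaussians they achieved this for both constants. For $\pm1$ variables their theorem changes the threshold by a polynomial factor, but it loses $k^{O(k)}$ in the probability. This paper removes that loss and finds the true order of both constants.

Our results are as follows.
\begin{itemize}
\item (Theorems~\ref{thm:main} and~\ref{thm:tight}.) One-block decoupling with optimal constants in each of the three settings of~\cite{OZ16}.
\item (Theorem~\ref{thm:markov}.) If $f$ has degree $k$, its Laplacian exceeds $O(k^2)t$ on at most $O(k^2/\log k)$ times as many points of the cube as $f$ exceeds $t$.
\item (Corollary~\ref{cor:support}.) The support of a degree-$k$ polynomial on the cube has vertex expansion $O(k^2/\log k)$, and this is sharp.
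\end{itemize}

\subsection{Definitions}

Throughout, $k\ge2$, logarithms are natural, and implied constants are absolute. We write $\kappa=k^2/\log k$. The polynomial $f(x)=\sum_{|S|\le k}a_Sx_S$ is multilinear in $n$ variables, with coefficients in a real Banach space $B$. A \emph{norming functional} for $v\in B$ is a functional $\ell$ of norm $1$ with $\ell(v)=\|v\|$.

\begin{definition}[\cite{OZ16}]
The \emph{one-block decoupled} version of $f$ is $\breve f(y,z)=\sum_{i=1}^n y_i\,\partial_if(z)$.
\end{definition}

Let $\mu$ be the uniform measure on $\Omega=\{\pm1\}^n$. We write $xw$ for the coordinatewise product, and $x^{\oplus i}$ for $x$ with its $i$th coordinate negated. For $|\sigma|\le1$ let $T_\sigma g(z)=\E g(zw)$, where the $w_i$ are independent signs of mean $\sigma$.

\begin{definition}
The \emph{Laplacian} of $f$ is
\[
\Delta f(x)=\sum_{i=1}^n\bigl(f(x^{\oplus i})-f(x)\bigr)=-2\sum_{i=1}^n x_i\,\partial_if(x).
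\]
\end{definition}

In particular $\Delta f=-2kf$ if $f$ is homogeneous of degree $k$.

Let $(X_u)_{u\ge0}$ be the stationary random walk generated by $\Delta$, in which each coordinate flips at rate $1$. It is reversible. We can write $X_u=X_0Y_u$, where $X_0$ is uniform and $Y$ is an independent walk started at $(1,\dots,1)$. The coordinates of $Y_u$ are independent with mean $e^{-2u}$.

\subsection{Three useful inequalities}

We use the following known results.

\begin{theorem}[Lukashov~\cite{Luk04}; see {\cite[Section 3.1]{KNT21}}]\label{thm:luk}
Let $K\subseteq\R/2\pi\mathbb Z$ be a finite union of closed arcs of positive length. There is a probability density $\omega$ on $K$, its equilibrium density, with the following property. For every $d\ge1$, every real trigonometric polynomial $P$ of degree at most $d$ satisfies $|P'(\theta)|\le 2\pi d\,\omega(\theta)\max_K|P|$ in the interior of $K$.
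\end{theorem}

\begin{theorem}[Harris~\cite{Har97}; R\'ev\'esz and Sarantopoulos~\cite{RS03}]\label{thm:harris}
Among real polynomials $h$ with $|h(a)|\le(1+|a|)^k$ for all $a\in\R$, the largest value of $|h'(0)|$ is $\Theta(k\log k)$.
\end{theorem}

\begin{theorem}[Gross~\cite{Gro75}]\label{thm:lsi}
Every $g:\Omega\to\R$ satisfies $\E[g^2\log(g^2/\E g^2)]\le-\E[g\,\Delta g]$.
\end{theorem}

\section{Decoupling theorems, and a weak-type Markov inequality}

Let $\bx$ have independent real coordinates, and let $\by,\bz$ be independent copies of $\bx$. We study the inequalities
\begin{align}
\Pr\bigl[\|\breve f(\by,\bz)\|>C_kt\bigr]&\le D_k\Pr\bigl[\|f(\bx)\|>t\bigr]&&\text{for all }t>0,\label{eq:tail}\\
\E\,\Phi\bigl(\|\breve f(\by,\bz)\|\bigr)&\le\E\,\Phi\bigl(C_k\|f(\bx)\|\bigr)&&\text{for all convex nondecreasing }\Phi\ge0,\label{eq:convex}
\end{align}
under the hypotheses of~\cite{OZ16}:
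\begin{description}
\item[H1:] the $\bx_i$ are standard Gaussians;
\item[H2:] the $\bx_i$ are uniform signs;
\item[H3:] the $\bx_i$ are uniform signs, and $f$ is homogeneous of degree $k$.
\end{description}

\subsection{Earlier inequalities}

Tail comparisons for full decoupling are due to de la Pe\~na and Montgomery-Smith~\cite{dlPM95}. For one-block decoupling, the best tail bounds we know of are the original ones.

\begin{theorem}[O'Donnell and Zhao~\cite{OZ16}]
Inequalities \eqref{eq:tail} and \eqref{eq:convex} hold with $(C_k,D_k)$ equal to $(O(k),O(k))$ under \textbf{H1}, to $(O(k^2),k^{O(k)})$ under \textbf{H2}, and to $(O(k^{3/2}),k^{O(k)})$ under \textbf{H3}. In the last two cases, \eqref{eq:tail} assumes $B=\R$.
\end{theorem}

Their proof writes $\breve f(y,z)$ as a linear combination of values $f(\alpha y+\beta z)$. On the cube each such value is an average of $f$. A large average may be caused by an exponentially rare event, and this is the source of the factor $k^{O(k)}$.

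Rare events are no obstacle to norm inequalities. Filmus, Hatami, Keller and Lifshitz~\cite{FHKL16} proved bounds for real $f$ on the cube that amount to $\|\breve f\|_\infty\le k^2\|f\|_\infty$. They showed that this is tight, and used Theorem~\ref{thm:harris} to get $O(k\log k)$ for homogeneous $f$. Eskenazis and Ivanisvili~\cite{EI20} developed vector-valued Markov inequalities on the cube in $L^p$ for $p\ge1$. Weak-type Markov inequalities have been studied in one variable; see for example~\cite{Pay19}.

The work closest to ours in method is the recent proof of the asymptotic Gotsman--Linial conjecture by OpenAI~\cite{Ope26}, together with the influence bound for rational functions presented by Grebennikov~\cite{Gre26}. From these we take the idea of multiplying the spaces of low-degree polynomials by a weight and exploiting the fact that their dimensions do not change. Those papers bound influences with an additive error. For \eqref{eq:tail} we need errors proportional to the measure of a set that may be arbitrarily small, and Lemma~\ref{lem:central} below supplies them.

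\subsection{Our one-block decoupling theorems}

\begin{theorem}\label{thm:main}
Inequality \eqref{eq:tail} holds with
\[
(C_k,D_k)=\begin{cases}
(2k,\ 2)&\text{under \textbf{H1}},\\
\bigl(O(k^2),\ O(k^2/\log k)\bigr)&\text{under \textbf{H2}},\\
\bigl(O(k\log k),\ O(k^2/\log k)\bigr)&\text{under \textbf{H3}, if }B=\R.
\end{cases}
\]
The \textbf{H2} bound holds more generally whenever the $\bx_i$ are symmetric, and for arbitrary independent $\bx_i$ if $f$ is homogeneous. Under \textbf{H3}, inequality \eqref{eq:convex} holds for every $B$ with $C_k=O(k\log k)$.
\end{theorem}

\begin{theorem}\label{thm:tight}
Let $k$ be large, and suppose \eqref{eq:tail} holds for all $n$ and all real $f$. Under \textbf{H2} we must have $C_k=\Omega(k^2)$, and under \textbf{H3} we must have $C_k=\Omega(k\log k)$. In both cases $D_k=\Omega(k^2/\log k)$.
\end{theorem}

\begin{remark}
Under \textbf{H1}, bounded $D_k$ forces $C_k=\Omega(k)$, by~\cite[Section 3.1]{OZ16}. So all three lines of Theorem~\ref{thm:main} are optimal up to absolute constants. The last line keeps the assumption $B=\R$ from~\cite{OZ16}. For homogeneous $f$ with general coefficients, we claim only the \textbf{H2} constants in \eqref{eq:tail}.
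\end{remark}

The Boolean cases rest on the following weak-type Markov inequality.

\begin{theorem}\label{thm:markov}
There is an absolute constant $C$ such that, for all $f:\Omega\to B$ of degree at most $k$ and all $t>0$,
\[
\mu\bigl(\|\Delta f\|>Ck^2t\bigr)\le C\,\frac{k^2}{\log k}\;\mu\bigl(\|f\|>t\bigr).
\]
\end{theorem}

Letting $t\to0$ in Lemma~\ref{lem:nbr} below gives a combinatorial consequence. The example in Section~\ref{sec:tight} shows that it is sharp.

\begin{corollary}\label{cor:support}
If $f:\Omega\to B$ has degree at most $k$ and support $A$, then $O(k^2/\log k)\cdot|A|$ points have a neighbor in $A$.
\end{corollary}

\section{Tightness of the constants}\label{sec:tight}

This section proves Theorem~\ref{thm:tight}. Let $e_j$ be the $j$th elementary symmetric polynomial in $n$ variables.

\begin{proof}[Proof of the bounds on $C_k$]
For fixed $j$ we have $e_j(x)/\binom nj=(\frac1n\sum_ix_i)^j+o(1)$, uniformly on $\Omega$, as $n\to\infty$. Taking $t=2$ in \eqref{eq:tail} shows that $\|f\|_\infty\le2$ implies $\|\breve f\|_\infty\le2C_k$.

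Under \textbf{H2} we use the example of~\cite{FHKL16}. In the degree-$k$ Chebyshev polynomial, replace each power $a^j$ by $e_j(x)/\binom nj$. For large $n$ the result has $\|f\|_\infty\le2$, and $\breve f=k^2$ at $y=z=(1,\dots,1)$.

Under \textbf{H3}, let $h$ be extremal in Theorem~\ref{thm:harris}, and put
\[
G(a,b)=\Bigl(\frac{a+b}2\Bigr)^kh\Bigl(\frac{a-b}{a+b}\Bigr).
\]
This polynomial is homogeneous of degree $k$, and $|G(a,b)|\le\max(|a|,|b|)^k$. Replace each $a^ib^j$ by $e_i(x)e_j(x')/\bigl(\binom ni\binom nj\bigr)$. For large $n$ the result is homogeneous and has $\|f\|_\infty\le2$. Let $z$ be all ones, and let $y$ be $+1$ on the first block and $-1$ on the second. Then $\breve f(y,z)=(\partial_a-\partial_b)G(1,1)=h'(0)$.
\end{proof}

For $D_k$ we build a polynomial supported essentially on a Hamming code. Parity can be interpolated on the middle layers of the cube, and the next lemma does this homogeneously.

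\begin{lemma}\label{lem:parity}
Let $k<n$, with $k$ even and $4\mid n$. For $x,w\in\Omega$ write $a=\frac12\sum_i x_i$ and $b=\frac12\sum_i w_i$. There are a homogeneous multilinear polynomial $P(x,w)$ of degree $k$ and a function $\psi>0$ such that
\[
P(x,w)=x_1\cdots x_n\,\psi(b)\qquad\text{whenever }|a|+|b|\le k/2.
\]
\end{lemma}

\begin{proof}
Note that $x_1\cdots x_n=(-1)^a$. Take $P=\sum_jc_je_j(x)e_{k-j}(w)$, summed over even $0\le j\le k$. For even $j$, the function $e_j(x)$ is an even polynomial in $a$ of degree exactly $j$. At $b=0$ we have $e_{k-j}(w)=\pm\binom{n/2}{(k-j)/2}\ne0$. So we may choose the $c_j$ to make $P=(-1)^a$ when $b=0$ and $|a|\le k/2$.

On functions of $b$ the Laplacian acts by
\[
\Delta\psi(b)=(\tfrac n2+b)\bigl(\psi(b-1)-\psi(b)\bigr)+(\tfrac n2-b)\bigl(\psi(b+1)-\psi(b)\bigr).
\]
Let $\psi$ be the even solution of $\Delta\psi=2(n-k)\psi$ on $|b|<n/2$ with $\psi(0)=1$. By induction $\psi$ increases with $|b|$, so it is positive.

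The difference $R(a,b)=P-(-1)^a\psi(b)$ is even in $b$. It satisfies $\Delta R=-2kR$ for $|b|<n/2$, and it vanishes for $b=0$, $|a|\le k/2$. For $b\ge0$, the equation at $(a,b)$ determines $R(a,b+1)$ from $R(a,b)$, $R(a\pm1,b)$ and $R(a,b-1)$; at $b=0$ we use evenness for the last of these. Induction on $b$ gives $R=0$ on $|a|+|b|\le k/2$.
\end{proof}

\begin{proof}[Proof of the bound on $D_k$]
It suffices to treat \textbf{H3}. We may assume $k$ is even, since for odd $k$ we can multiply the example for $k-1$ by a new variable. Choose $n=2^d$ with $\kappa/200<n\le\kappa/100$.

We use variables $x_v,x'_v$ for $v\in\mathbb F_2^d$, and $n$ further variables $w$. For $\xi\in\mathbb F_2^d$, let $x^\xi$ be the $n$-tuple whose $v$th entry is $x_v$ if $\langle v,\xi\rangle=0$, and $x'_v$ otherwise. Define
\[
f=\frac1n\sum_\xi P(x^\xi,w),\qquad s=\sum_{v:\,x_v\ne x'_v}v\in\mathbb F_2^d .
\]
Then $f$ is homogeneous of degree $k$, and $s$ is uniformly distributed.

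Call an input \emph{typical} if the half-sums of $w$ and of every $x^\xi$ have absolute value at most $k/4-1$. By Hoeffding's inequality, an input is atypical with probability at most $2(n+1)k^{-10}\le1/n$. At a typical input and at all its neighbors, Lemma~\ref{lem:parity} gives
\[
f=\psi(b)\prod_vx_v\cdot\frac1n\sum_\xi(-1)^{\langle s,\xi\rangle}=\pm\psi(b)\,\one[s=0].
\]
Hence $\Pr[f\ne0]\le2/n$.

At a typical input $z$ with $s\ne0$ we have $f(z)=0$, while flipping $x_s$ makes $f$ nonzero. Thus some partial derivative of $f$ is nonzero at $z$, and $\breve f(\by,z)\ne0$ with probability at least $1/2$. So $\Pr[\breve f\ne0]\ge\frac12(1-\frac2n)\ge\frac14$. Letting $t\to0$ in \eqref{eq:tail} gives $D_k\ge n/8$.
\end{proof}

\section{Proofs of our one-block decoupling theorems}

The idea is that a large value of a degree-$k$ polynomial tends to survive noise of rate about $1/k^2$. We show that this holds on average over every superlevel set, however small.

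Let $F:\Omega\to B$ have degree at most $k$, let $t>0$, and put
\[
U=\{\|F\|>t\},\qquad\Lambda(x)=\max(t,\|F(x)\|).
\]
For each $z\in U$ choose any norming functional $\ell_z$ for $F(z)$, and set
\[
\varphi_z(x)=\ell_z(F(x))/\Lambda(x).
\]
Thus $\varphi_z(z)=1$ and $|\varphi_z|\le1$. For $0<r<1$, let $\theta\in[-\pi,\pi]$ have the Poisson density $\frac{1-r^2}{2\pi(1-2r\cos\theta+r^2)}$, and define
\[
\sigma=\frac{2r}{1+r^2}\cos\theta,\qquad q_z=\E_\theta\,T_\sigma(\varphi_z^2)(z).
\]

\begin{lemma}\label{lem:central}
We have $\sum_{z\in U}1/q_z\le r^{-2k}|U|$.
\end{lemma}

We first deduce everything else from this lemma, and prove it in Section~\ref{sec:central}. We often apply it to a tuple of $B$-valued polynomials under the maximum norm. In that case we choose $\ell_z$ to read only one entry of largest norm.

\subsection{Three consequences of Lemma~\ref{lem:central}}

\begin{lemma}\label{lem:short}
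For $0<s\le1/4$,
\[
\frac1s\int_0^s\E\Bigl[\one[X_0\in U]\bigl(1-\varphi_{X_0}(X_u)^2\bigr)\Bigr]du\le21k\sqrt s\,\mu(U).
\]
\end{lemma}

\begin{proof}
Let $b(\rho)=2^{-n}\sum_{z\in U}T_\rho(1-\varphi_z^2)(z)\ge0$, so that the integrand is $b(e^{-2u})$. Since $1-q\le1/q-1$, Lemma~\ref{lem:central} gives $\E_\theta\,b(\sigma)\le(r^{-2k}-1)\mu(U)$. Divide by $1-r^2$ and let $r\to1$. By Fatou's lemma,
\[
\int_0^\pi\frac{b(\cos\theta)}{1-\cos\theta}\,d\theta\le2\pi k\,\mu(U).
\]
Now substitute $\cos\theta=e^{-2u}$. For $u\le s\le1/4$,
\[
\frac{d\theta}{1-\cos\theta}=\frac{2e^{-2u}\,du}{(1-e^{-2u})\sqrt{1-e^{-4u}}}\ge0.3\,s^{-3/2}\,du.\qedhere
\]
\end{proof}

Next we pass from a random time to all times.

\begin{lemma}\label{lem:max}
There is an absolute $c>0$ such that, for $0<s\le c/k^2$,
\[
\Pr\Bigl[\|F(X_0)\|\le t,\ \sup_{u\le s}\|F(X_u)\|>4t\Bigr]\le O(k\sqrt s)\,\mu(\|F\|>t)
\]
and $\Pr[\sup_{u\le s}\|F(X_u)\|>4t]\le2\mu(\|F\|>t)$.
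\end{lemma}

\begin{proof}
Put $\eps=k\sqrt s$ and $p=\mu(\|F\|>t)$. Let $L$ be the event $\|F(X_0)\|\le t$, and let $M$ be the event that the supremum exceeds $4t$. Let $\eta$ be an independent copy of $Y_u$, with $u$ uniform in $[0,s]$. Call $x$ \emph{thick} if $\Pr[\|F(x\eta)\|>2t]\ge1/2$. Let $H$ be the event that $X$ visits a thick point by time $s$.

Condition on the path $Y$, and let $w_1,\dots,w_m$ be the points it visits by time $s$. Apply Lemma~\ref{lem:short} to the tuple $(F(zw_j))_{j\le m}$, a polynomial in $z$ of degree at most $k$, with threshold $4t$. Its superlevel set consists of the starting points $z$ for which $M$ occurs. For such a $z$, let $j$ be the entry that $\ell_z$ reads. If $H$ fails then $zw_j$ is not thick. So with probability at least $1/2$ we have $\|F(z\eta w_j)\|\le2t$, and hence $\varphi_z(z\eta)^2\le1/4$. Averaging over $Y$ gives
\begin{equation}\label{eq:MH}
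\tfrac38\Pr[M\setminus H]\le21\eps\Pr[M].
\end{equation}

After first reaching a thick point, the walk spends an expected time at least $s/2$ in $\{\|F\|>2t\}$ during the next $s$ time units. By the strong Markov property and reversibility,
\[
\frac s2\Pr[L\cap H]\le\int_0^{2s}\Pr\bigl[\|F(X_0)\|>2t,\ \|F(X_u)\|\le t\bigr]du\le O(\eps s)\,p.
\]
The last step is Lemma~\ref{lem:short} for $F$ with threshold $2t$, since $\varphi_{X_0}(X_u)^2\le1/4$ on the event in the integrand.

Combine this with \eqref{eq:MH} and $\Pr[M]\le\Pr[L\cap M]+p$. We get $\Pr[L\cap M]\le O(\eps)(\Pr[L\cap M]+p)$, and both claims follow when $c$ is small.
\end{proof}

The third consequence produces the factor $k^2/\log k$.

\begin{lemma}\label{lem:nbr}
If $k$ is larger than an absolute constant and $f:\Omega\to B$ has degree at most $k$, then for all $t>0$,
\[
\mu\Bigl(\max_i\|f(x^{\oplus i})\|>kt\Bigr)\le O(\kappa)\,\mu(\|f\|>t).
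\]
\end{lemma}

\begin{proof}
Let $A=\{\|f\|>t\}$. Apply Lemma~\ref{lem:central} to the tuple $(f(x^{\oplus i}))_i$, with threshold $kt$ and $r=k^{-1/(4k)}$. It gives
\begin{equation}\label{eq:sqrtk}
\sum_{z\in U}1/q_z\le\sqrt k\,|U|.
\end{equation}
The noise $w$ in $T_\sigma$ flips each coordinate with probability $\delta=(1-\sigma)/2$. Always $\delta\ge\delta_0:=(1-r)^2/4=\Theta(\log^2k/k^2)$. Also $\Pr_\theta[\delta>1/2]\le(1-r^2)/2=O(\log k/k)$. Put $m=8\log k/\delta_0=\Theta(\kappa)$, and suppose for contradiction that $|U|>2m|A|$.

For $z\in U$ let $i(z)$ be the entry that $\ell_z$ reads, and let $x(z)=z^{\oplus i(z)}\in A$. Since $\Lambda\ge kt$,
\begin{equation}\label{eq:qz}
q_z\le k^{-2}+\E_\theta\Pr_w[x(z)w\in A].
\end{equation}
For $x\in A$ let $I(x)=\{i(z):z\in U,\ x(z)=x\}$. The points $z\in U$ with $x(z)=x$ are exactly the $x^{\oplus i}$ with $i\in I(x)$. Let $U'$ consist of those $z\in U$ with $|I(x(z))|\ge m$. Then $|U'|\ge|U|-m|A|\ge|U|/2$.

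Fix $\delta\in[\delta_0,1/2]$ and a point $x$ for which $I=I(x)$ has size at least $m$. By the Chernoff bound, $w$ flips at least $\delta|I|/2$ coordinates of $I$, except with probability $e^{-\delta|I|/8}\le1/k$. Therefore
\[
|I|\Pr[xw\in A]\le\frac{|I|}k+\frac2\delta\sum_{i\in I}\Pr[w_i=-1,\ xw\in A]\le\frac{|I|}k+4\sum_{i\in I}\Pr[x^{\oplus i}w\in A].
\]
The second step changes $w_i$ from $-1$ to $+1$, which contributes a factor $\delta/(1-\delta)\le2\delta$. Summing over these $x$ gives
\[
\sum_{z\in U'}\Pr[x(z)w\in A]\le\frac{|U|}k+4\sum_{z\in\Omega}\Pr[zw\in A]=\frac{|U|}k+4|A|.
\]
Now average over $\theta$, and use \eqref{eq:qz} and $|A|<|U|/(2m)$. We get $\sum_{z\in U'}q_z\le O(\log k/k)|U|$. By Cauchy--Schwarz and \eqref{eq:sqrtk},
\[
|U|^2/4\le|U'|^2\le O(\log k/\sqrt k)\,|U|^2,
\]
which is false for large $k$.
\end{proof}

\subsection{Proof of the weak-type Markov inequality}

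Where $\Delta f$ is large, $f(X_u)$ has a large drift. We show that the drift usually persists long enough to force $f$ itself to become large.

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
We may assume that $k$ is large and $t=1$. Let $p=\mu(\|f\|>1)$ and $g=\Delta f$, which has degree at most $k$. Let $s=\eps^2/k^2$ for a small absolute constant $\eps$. For $j\ge0$ put
\[
s_j=2^{-j}s,\qquad\lambda_j=100/s_j,\qquad U_j=\{\|g\|>\lambda_j\}.
\]
Our goal is to show that $\nu:=\mu(U_0)$ is $O(\kappa)p$. Define
\[
W=\{\|f\|>4\}\cup\Bigl\{x:\max_i\|f(x^{\oplus i})\|>4k\Bigr\}.
\]
Apply Lemma~\ref{lem:max} to $f$ and to the tuple $(f(x^{\oplus i}))_i$, and then apply Lemma~\ref{lem:nbr}. This gives
\begin{equation}\label{eq:hitW}
\Pr\Bigl[\sup_{u\le s}\|f(X_u)\|>4\Bigr]\le2p,\qquad\Pr[X\text{ visits }W\text{ by time }s]\le O(\kappa)p.
\end{equation}

Suppose $X_0=z\in U_j\setminus U_{j+1}$, and let $\ell_z$ be a norming functional for $g(z)$. Let $\tau$ be the minimum of $s_j$ and the hitting time of $W\cup U_{j+3}$. Dynkin's formula says that
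\begin{equation}\label{eq:dynkin}
\E_z\int_0^\tau\ell_z(g(X_u))\,du=\E_z\,\ell_z\bigl(f(X_\tau)-f(z)\bigr).
\end{equation}
We multiply \eqref{eq:dynkin} by $2^{-n}$, sum over all $z\in U_0$, and estimate both sides.

\paragraph{The right side.}
If $\tau>0$ then $\|f(z)\|\le4$. Also $X_\tau$ is equal or adjacent to a point outside $W$, so $\|f(X_\tau)\|\le4k$. Hence in all cases
\[
\|f(X_\tau)-f(z)\|\le8+4k\cdot\one\Bigl[\sup_{u\le s}\|f(X_u)\|>4\Bigr].
\]
By \eqref{eq:hitW}, the right side sums to at most $8\nu+8kp$.

\paragraph{The left side.}
Call a time $u$ \emph{bad} if $-8\lambda_j\le\ell_z(g(X_u))<\lambda_j/2$. Let $\beta_j$ be the fraction of $[0,s_j]$ that is bad. For $u<\tau$ we have $\|g(X_u)\|\le8\lambda_j$. Since $\lambda_js_j=100$, it follows that
\begin{equation}\label{eq:drift}
\int_0^\tau\ell_z(g(X_u))\,du\ge50-50\cdot\one[\tau<s_j]-850\beta_j.
\end{equation}

To bound $\beta_j$, apply Lemma~\ref{lem:short} to $F=(g,8\lambda_j)$, taking values in $B\oplus\R$ with norm $\|v\|+|a|$, and with threshold $9\lambda_j$. The superlevel set is $U_j$, and $(v,a)\mapsto\ell_z(v)+a$ is a norming functional for $F(z)$. At a bad time, $0\le\varphi_z(X_u)\le17/18$. Thus
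\[
\E\bigl[\beta_j\one[X_0\in U_j\setminus U_{j+1}]\bigr]\le O(k\sqrt{s_j})\,\nu .
\]
Next, Lemma~\ref{lem:max} for $g$ with threshold $\lambda_{j+1}$ gives
\[
\Pr[X_0\notin U_{j+1},\ X\text{ visits }U_{j+3}\text{ by time }s_j]\le O(k\sqrt{s_j})\,\nu .
\]
These errors are summable, because $\sum_jk\sqrt{s_j}=O(\eps)$. The events $X_0\in U_j\setminus U_{j+1}$ are disjoint. So by \eqref{eq:hitW}, stopping at $W$ has total probability $O(\kappa)p$ over all $j$. Hence \eqref{eq:drift} shows that the left side sums to at least $50\nu-O(\eps)\nu-O(\kappa)p$.

\medskip
Comparing the two sides gives $(42-O(\eps))\nu\le O(\kappa)p$. Choosing $\eps$ small completes the proof, as $\lambda_0=O(k^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof under Hypothesis \textbf{H1}]
Fix $y,z$ and let $P(\theta)=f(z\cos\theta+y\sin\theta)$. This is a $B$-valued trigonometric polynomial of degree at most $k$. We claim that, in Lebesgue measure on the circle,
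\begin{equation}\label{eq:circle}
|\{\|P'\|>2kt\}|\le2\,|\{\|P\|>t\}|.
\end{equation}
This is trivial if $\|P\|>t$ everywhere. Otherwise, for $t'>t$ choose a finite union $K$ of closed arcs with $\{\|P\|\le t\}\subseteq K\subseteq\{\|P\|\le t'\}$.

Applying Theorem~\ref{thm:luk} to $\sin(\cdot-\theta)$ shows that $2\pi\omega(\theta)\ge1$ in the interior of $K$. Also $\int_K(2\pi\omega-1)=2\pi-|K|$. So $2\pi\omega\le2$ on $K$ outside a set of measure at most $2\pi-|K|$. At the remaining interior points, Theorem~\ref{thm:luk} applied to $\ell(P)$ for each functional $\ell$ gives $\|P'\|\le2kt'$. Thus $|\{\|P'\|>2kt'\}|\le2(2\pi-|K|)$, and letting $t'\downarrow t$ proves \eqref{eq:circle}.

Now take $(y,z)=(\by,\bz)$. By rotation invariance, for each $\theta$ the vector $P(\theta)$ is distributed as $f(\bx)$, and $P'(\theta)$ as $\breve f(\by,\bz)$. Taking expectations in \eqref{eq:circle} gives \eqref{eq:tail}.
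\end{proof}

\begin{proof}[Proof under Hypothesis \textbf{H2} and its extensions]
Write
\[
\breve f(\by,\bz)=\sum_i(\by_i-\bz_i)\,\partial_if(\bz)+\sum_i\bz_i\,\partial_if(\bz).
\]
Let $a,b$ be independent copies of $\bx$, and let $\epsilon\in\Omega$ be uniform and independent of them. We can generate $(\bz_i,\by_i)$ as $(a_i,b_i)$ if $\epsilon_i=1$, and as $(b_i,a_i)$ otherwise. Given $a$ and $b$, the function $F(\epsilon)=f(\bz)$ has degree at most $k$, and the first sum equals $\Delta F(\epsilon)$. Apply Theorem~\ref{thm:markov} and average over $a,b$. This shows that the first sum satisfies the required tail bound, for any independent $\bx_i$.

If $f$ is homogeneous, the second sum is $(\deg f)f(\bz)$. If the $\bx_i$ are symmetric, we instead generate $\bz=\epsilon a$. The second sum is then $-\frac12\Delta G(\epsilon)$ for $G(\epsilon)=f(\epsilon a)$, and Theorem~\ref{thm:markov} applies again. A union bound finishes the proof.
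\end{proof}

\begin{proof}[Proof under Hypothesis \textbf{H3}]
We begin with \eqref{eq:convex}, which follows by combining the arguments of~\cite{FHKL16} and~\cite{OZ16}. Let $P(\alpha,\beta)$ be a real homogeneous polynomial of degree $k$. Theorem~\ref{thm:harris}, applied to a multiple of $P(\cdot,1)$, gives
\[
|\partial_\alpha P(0,1)|\le O(k\log k)\max_{|\alpha|+|\beta|=1}|P(\alpha,\beta)|.
\]
By finite-dimensional duality, $\partial_\alpha P(0,1)=\sum_ic_iP(\alpha_i,\beta_i)$ for all such $P$, where $|\alpha_i|+|\beta_i|=1$ and $\sum_i|c_i|=O(k\log k)$. Hence $\breve f(y,z)=\sum_ic_if(\alpha_iy+\beta_iz)$.

Define $\bx$ by choosing each $\bx_j$ independently to be $\mathrm{sgn}(\alpha_i)\by_j$ with probability $|\alpha_i|$, and $\mathrm{sgn}(\beta_i)\bz_j$ otherwise. Then $\bx$ is uniform and $f(\alpha_i\by+\beta_i\bz)=\E[f(\bx)\mid\by,\bz]$. Jensen's inequality gives \eqref{eq:convex}, with a constant $C'_k=O(k\log k)$.

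We turn to \eqref{eq:tail}. Let $B=\R$, $t=1$ and $p=\mu(|f|>1)$. We may assume $k$ is large, since otherwise the \textbf{H2} bound suffices.

\paragraph{The case $p\le e^{-4k}$.}
Let $g=(|f|-1)_+$. Wherever $g>0$, convexity gives $\Delta g\ge\mathrm{sgn}(f)\Delta f=-2k(g+1)$. Since $g$ is supported on a set of measure $p$, Jensen's inequality and Theorem~\ref{thm:lsi} give
\[
4k\,\E g^2\le\E[g^2\log(g^2/\E g^2)]\le2k(\E g^2+\E g).
\]
So $\E g^2\le\E g\le\sqrt{p\,\E g^2}$, and therefore $\E g\le p$. Now \eqref{eq:convex} with $\Phi(a)=(a-C'_k)_+$ yields $\Pr[|\breve f|>2C'_k]\le p$.

\paragraph{The case $p>e^{-4k}$.}
Let $h=\sum_i(\partial_if)^2$ and $Q=h+2kf^2$. We have $\Delta(f^2)=4h-4kf^2$, so $Q=\frac14\Delta(f^2)+3kf^2$. Theorem~\ref{thm:markov}, applied to $f^2$, gives an absolute constant $C_1$ with
\begin{equation}\label{eq:Q1}
\mu(Q>C_1k^2)\le O(\kappa)p.
\end{equation}
We claim that also
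\begin{equation}\label{eq:Q2}
\mu(Q>65k)\le O(k^7)p.
\end{equation}

Each $\partial_if$ is homogeneous of degree $k-1$, so $\Delta h\ge2\sum_i\partial_if\,\Delta\partial_if\ge-4kh$. It follows that
\[
4kQ-\Delta Q\le16k^2f^2.
\]
Let $\tau$ be the hitting time of
\[
W=\{|f|>4\}\cup\{x:\max_iQ(x^{\oplus i})>8C_1k^3\}.
\]
By \eqref{eq:Q1} and Lemmas~\ref{lem:nbr} and~\ref{lem:max} in degree $2k$, the walk visits $W$ during a given interval of length $c/(4k^2)$ with probability $O(\kappa^2)p$. Summing over consecutive intervals gives $\E e^{-4k\tau}\le O(k\kappa^2)p$. For $z\notin W$, Dynkin's formula with discounting gives
\[
Q(z)=\E_z\bigl[e^{-4k\tau}Q(X_\tau)\bigr]+\E_z\int_0^\tau e^{-4ku}(4kQ-\Delta Q)(X_u)\,du\le8C_1k^3\,\E_ze^{-4k\tau}+64k.
\]
By Markov's inequality, $\mu(Q>65k)\le\mu(W)+O(k^3\kappa^2)p$. This proves \eqref{eq:Q2}.

Finally, Hoeffding's inequality gives $\Pr[|\breve f(\by,z)|>\lambda]\le2e^{-\lambda^2/(2Q(z))}$ for each $z$. Splitting according to \eqref{eq:Q1} and \eqref{eq:Q2},
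\[
\Pr[|\breve f(\by,\bz)|>\lambda]\le O(\kappa)p+O(k^7)p\,e^{-\lambda^2/(2C_1k^2)}+2e^{-\lambda^2/(130k)}.
\]
Take $\lambda$ to be a large constant times $k\log k$. The second term is then $O(p)$, and the third is at most $2e^{-4k}\le2p$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:central}}\label{sec:central}

We compare the diagonals of two reproducing kernels, that is, the reciprocals of two Christoffel functions. One has a weight and the other does not. They have the same sum, and we bound the weighted one from below at every point.

\begin{proof}[Proof of Lemma~\ref{lem:central}]
Give $\R^\Omega$ the counting inner product. For $l\ge0$ let $V_l$ be the space of real functions of degree at most $l$. Let $\Pi_l$ and $\Pi'_l$ be the matrices of the orthogonal projections onto $V_l$ and $\Lambda^{-1}V_l$. Thus $\Pi_l(x,z)=2^{-n}\sum_{|S|\le l}x_Sz_S$. Put $\gamma_l=(1-r^2)r^{2l}$ and
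\[
K=\sum_{l\ge0}\gamma_l\Pi_l(z,z)=\Bigl(\frac{1+r^2}2\Bigr)^n,\qquad K'(z)=\sum_{l\ge0}\gamma_l\Pi'_l(z,z).
\]
The spaces $V_l$ and $\Lambda^{-1}V_l$ have equal dimension, so their projections have equal trace. Hence
\begin{equation}\label{eq:trace}
\sum_{z\in\Omega}K'(z)=2^nK.
\end{equation}

\paragraph{A kernel identity.}
Let $\zeta=re^{\mathrm i\theta}$. The Poisson density has $\E e^{\mathrm ij\theta}=r^{|j|}$, so $\E[\zeta^a\bar\zeta^{\,b}]=r^{2\max(a,b)}$ for integers $a,b\ge0$. Writing $w=xz$, we obtain
\begin{align}
\sum_l\gamma_l\Pi_l(x,z)^2&=4^{-n}\sum_{S,T}r^{2\max(|S|,|T|)}w_Sw_T\notag\\
&=\E_\theta\prod_i\Bigl|\frac{1+\zeta w_i}2\Bigr|^2=K\,\E_\theta\prod_i\frac{1+\sigma w_i}2.\label{eq:kernel}
\end{align}
The last product is the transition kernel of $T_\sigma$.

\paragraph{A pointwise bound.}
Fix $z$. Suppose that $\varphi\in\Lambda^{-1}V_d$ and $\varphi(z)=1$. Then $g_l=\varphi\cdot\Pi_l(\cdot,z)$ lies in $\Lambda^{-1}V_{l+d}$, so
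\[
\Pi_l(z,z)=g_l(z)=\langle g_l,\Pi'_{l+d}(\cdot,z)\rangle\le\|g_l\|\,\Pi'_{l+d}(z,z)^{1/2}.
\]
Multiply by $\gamma_l$, sum over $l$, and apply Cauchy--Schwarz. Using \eqref{eq:kernel} and $\gamma_l=r^{-2d}\gamma_{l+d}$, we get
\[
K^2\le\Bigl(\sum_l\gamma_l\|g_l\|^2\Bigr)\Bigl(\sum_l\gamma_l\Pi'_{l+d}(z,z)\Bigr)\le K\,\E_\theta T_\sigma(\varphi^2)(z)\cdot r^{-2d}K'(z).
\]

\paragraph{Summing over the cube.}
For $z\in U$, take $\varphi=\varphi_z$ and $d=k$. This gives $K'(z)\ge Kr^{2k}/q_z$. For $z\notin U$, take $\varphi=t/\Lambda$ and $d=0$. Since $\varphi^2\le1$, this gives $K'(z)\ge K$. Substituting into \eqref{eq:trace},
\[
\sum_{z\in U}\frac{r^{2k}}{q_z}+\bigl(2^n-|U|\bigr)\le2^n,
\]
which is the claim.
\end{proof}

\end{document}
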